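# On the Parameterised Intractability of Monadic Second-Order Logic on Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer proved, under a complexity assumption, that MSO₂ model checking is intractable on rich and constructible graph classes that are closed under colourings and whose tree-width is not bounded by $\log^{16}n$. This result and its successors depend on the freedom to colour or delete edges. We prove a lower bound for classes of uncoloured graphs that are closed only under deleting vertices, with no richness or constructibility condition. Under a non-uniform form of the Satisfiability Hypothesis and $\mathrm E\ne\mathrm{NE}$, every hereditary class with tractable MSO₂ model checking has tree-width at most $\log^{1+o(1)}n$. The exponent $1$ is optimal. For weakly sparse classes the same holds for MSO₁. The proof rests on an unconditional result: in a graph of bounded degeneracy and tree-width $k$, any word of length $k/\mathrm{polylog}\,k$ can be written by deleting vertices and read back by fixed formulas.

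## 1 Introduction

Courcelle's theorem [7] makes model checking for monadic second-order logic with edge set quantifiers (MSO₂) fixed-parameter tractable on classes of bounded tree-width. Makowsky and Mariño [19] proved a converse for classes closed under topological minors. Kreutzer [15] proved one for rich and constructible classes closed under colourings. If the tree-width of such a class is not poly-logarithmically bounded, then tractability gives sub-exponential algorithms for the polynomial-time hierarchy. If it is not bounded by $\log^{16}n$, then tractability gives such an algorithm for SAT.

Kreutzer and Tazari removed constructibility [16] and replaced colourings by closure under subgraphs [17], keeping an effective richness condition. Ganian et al. [12] treated the logic MSO₁, which has no edge set quantifiers, on subgraph-closed classes with vertex labels. They traded effectiveness for a non-uniform assumption. See also [2].

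All these proofs select a grid-like subgraph and then colour its edges or delete the others. Neither is possible in a *hereditary* class, that is, a class of uncoloured graphs closed under induced subgraphs. Moreover, large tree-width does not force a large grid as an induced minor. This fails even in *weakly sparse* classes, which exclude some complete bipartite graph as a subgraph [1, 26]. We show that the lower bound holds nevertheless, and with the optimal exponent. Below, $m$ is the input length, and "infinitely often" means for infinitely many $m$.

**Theorem.** *There is an absolute constant $\beta$ such that the following holds for every hereditary, weakly sparse class $\mathcal C$.*

1. *If the tree-width of $\mathcal C$ is not poly-logarithmically bounded, then $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is not in XP unless, for every $\varepsilon>0$, all problems in the polynomial-time hierarchy have circuits of size $2^{m^\varepsilon}$ infinitely often.*
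2. *If there is an $\alpha>1$ such that the tree-width of $\mathcal C$ is not $O(\log^\alpha n)$, then $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is not in XP unless, for some $\varepsilon>0$, SAT has circuits of size $2^{m^{1-\varepsilon}}$ infinitely often.*
3. *If the tree-width of $\mathcal C$ is not $O(\log n\,(\log\log n)^\beta)$, then $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is not in XP unless all problems in the linear-time hierarchy have circuits of size $2^{o(m)}$ infinitely often.*

*With MSO₂ in place of MSO₁, these statements hold for every class closed under colourings. If $\mathrm E\neq\mathrm{NE}$, they also hold for every hereditary class.*

The assumption in Part 2 is the non-uniform, almost-everywhere form of the Satisfiability Hypothesis of Stearns and Hunt [27]. That hypothesis survives the recent refutations of the exponential-time hypothesis (see [20]). Part 1 is a hereditary version of Grohe's conjecture on subgraph-closed classes [13, Conjecture 8.3].

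There are tractable hereditary classes of logarithmic tree-width (Lemma 2.3), so the exponent in Part 2 cannot be lowered. We do not know whether the factor $(\log\log n)^\beta$ in Part 3 can be removed. As in [12], our reductions are non-uniform. On classes that satisfy their effectiveness conditions, the results of [15–17] need only uniform assumptions.

**High level description of the proof.** We store letters in small pendant subgraphs called *markers*. Their attachment vertices are well-linked, so MSO₂ can compare the sizes of sets of markers using disjoint paths. Once the markers are ordered, this defines addition, and with it the linear-time hierarchy. No grid is needed.

The difficulty is to make an order visible without colours. Behind a small separator we find either a path of markers that can be followed directly, or a *zone* of moderately large tree-width. Inside a zone we create more markers than we leave exits, and the resulting dependency makes them a definable group. Two levels of grouping give enough room to store an address, and the addresses order all markers.

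**Organisation.** Section 2 collects the facts on logic and complexity. Section 3 finds zones, and Section 4 assembles the groups. The formulas are constructed in Section 5, and Section 6 derives the theorem.

## 2 Complexity of Monadic Second-Order Logic

Graphs are finite and simple. We write $N(S)$ and $N[S]$ for the open and closed neighbourhood of a set $S$. Two sets are *anticomplete* if they are disjoint and no edge joins them. A set *separates* $X$ from $X'$ if it meets every path between them. We say that $X$ is *linked into* $X'$ if there are $|X|$ disjoint paths, possibly trivial, from $X$ to $X'$. This relation is MSO₂-definable. A graph is *$d$-degenerate* if each non-empty subgraph has a vertex of degree at most $d$.

The problem $\mathrm{MC}(\mathrm{MSO}_i,\mathcal C)$ asks whether a graph $G\in\mathcal C$ satisfies a sentence $\varphi\in\mathrm{MSO}_i$. It is in XP if it can be solved in time $|G|^{f(|\varphi|)}$, which fixed-parameter tractability implies. Closure under colourings is meant as in [15], with at least one vertex colour and one edge colour.

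**Theorem 2.1** (*More and Olive* [21], extending *Lynch* [18]). *Every language in the linear-time hierarchy is definable in monadic second-order logic on words with order and addition on the positions.*

It is well known that addition is definable from an order and equicardinality of sets, by comparing intervals (see [3]).

**Theorem 2.2** (*Courcelle* [8]). *For every $d$, each MSO₂-sentence is equivalent on $d$-degenerate graphs to an MSO₁-sentence.*

The next lemma uses the padding idea of [19].

**Lemma 2.3.** *There is a hereditary class of subcubic graphs whose tree-width is $O(\log n)$ but not $o(\log n)$, and on which MSO₂ model checking is in XP.*

*Proof.* Take cubic expanders on $k$ vertices, which have tree-width $\Omega(k)$. Subdivide each edge $2^k$ times and close under induced subgraphs. Forests are handled by Courcelle's theorem. Any other member $G$ has at least $2^k$ vertices, at most $k$ vertices of degree $3$, and tree-width at most $k$.

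Given $\varphi$, shorten long paths of degree-$2$ vertices by the pumping lemma, and discard surplus copies of isomorphic path components. This preserves the truth of $\varphi$ and leaves $O_\varphi(k)$ vertices. Exhaustive evaluation then takes time $|G|^{O_\varphi(1)}$. □

For complete graphs, the following is due to Courcelle, Makowsky and Rotics [9].

**Lemma 2.4.** *If $\mathcal C$ is hereditary but not weakly sparse and $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP, then $\mathrm E=\mathrm{NE}$.*

*Proof.* By Ramsey's theorem, $\mathcal C$ contains every $K_n$ or every $K_{n,n}$. On $K_n$, or on one side of $K_{n,n}$, a guessed Hamiltonian path gives an order, and linkages give equicardinality. By Theorem 2.1 and padding, every unary language in NP is in P. This implies $\mathrm E=\mathrm{NE}$ [4]. □

## 3 Chains and Zones in Graphs

In Sections 3 and 4 we fix $d\ge1$ and an integer $L$ that is large in terms of $d$. The graph $G$ is always $d$-degenerate and has tree-width at most $2^L$. A number depending only on $d$ and $L$ is *polynomial* if it is $L^{O(1)}$, with an exponent independent of $d$. We set
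$$b:=2L,\qquad a:=20b^2,\qquad \gamma:=576d^2(b+10),\qquad t:=2\gamma+2 .$$

A *bramble* is a family of connected vertex sets, no two of which are anticomplete. Its *order* is the least size of a set meeting all members. The largest order of a bramble in a graph is its tree-width plus one [25].

Let $\mathcal B$ be a bramble of order $\kappa$ in $G$. The *boundary* $\partial A$ of a vertex set $A$ consists of the vertices of $A$ that have a neighbour outside $A$. The rest of $A$ is its *interior*. Call $A$ *small* if it is disjoint from some member of $\mathcal B$. It is then disjoint from every member that avoids $\partial A$. No small set contains $N[E]$ for a member $E$.

In analogy with the rank function of a tangle [23], define the *rank* and the *cost* of a set $S$ by
$$\rho(S):=\min\{|\partial A| : A\supseteq S\text{ small}\},\qquad \operatorname{cost}(S):=\rho(N[S]),$$
where $\min\emptyset=\infty$. The rank is monotone. We have $\rho(S)\le|S|$ and $\rho(S\cup S')\le\rho(S)+\rho(S')$ whenever the right-hand side is below $\kappa$.

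Suppose $\rho(S)\le\kappa/3$. As $|\partial A|$ is submodular, there is a unique maximal small set $\operatorname{cl}(S)\supseteq S$ with $\rho(S)$ boundary vertices. Such sets are called *closed*. Every small proper superset of a closed set has a larger boundary. The lower bounds on $\kappa$ in our lemmas ensure that we only take closures of sets of rank at most $\kappa/3$.

If $A$ is small, we equip $G-A$ with the bramble of members disjoint from $A$. Its order is at least $\kappa-|\partial A|$. If $F$ is small in $G-A$, then $A\cup F$ is small in $G$, with boundary contained in $\partial A\cup\partial F$.

For $|\Sigma|<\kappa$, the members avoiding $\Sigma$ lie in one component of $G-\Sigma$, the *big* component. A set $X$ with $|X|\le\kappa$ is *free* if it meets the big component of $G-\Sigma$ whenever $|\Sigma|<|X|$. Freeness passes to subsets of $X$ and to supergraphs of $G$. It is unchanged if $\mathcal B$ is replaced by a sub-bramble of order at least $|X|$. A small set $A$ contains at most $|\partial A|$ vertices of a free set. By Menger's theorem, a free set is linked into every free set that is at least as large.

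**Lemma 3.1.**

1. *Let $B\subseteq A$ with $A$ small. Then $G[A]$ contains $\rho(B)$ disjoint paths from $\partial B$ to $\partial A$, each meeting $B$ only in its first vertex and $\partial A$ only in its last.*
2. *Let $A$ be closed, let $\mathcal Q$ be a set of disjoint paths in $G[A]$ ending in $\partial A$, and let $X$ be the set of their first vertices. Then $X$ is free in $G[(V(G)\setminus A)\cup V(\mathcal Q)]$, for the bramble of $G-A$. So is $X+v$ for every $v\notin A$.*

*Proof.* 1. Let $\Sigma$ separate $B$ from $\partial A$ in $G[A]$. Together with the vertices reachable from $B$ in $G[A]-\Sigma$, it forms a small superset of $B$ with boundary in $\Sigma$. So $|\Sigma|\ge\rho(B)$, and Menger's theorem applies.

2. Suppose $\Sigma$ shows that $X$, or $X+v$, is not free. Let $K$ be the big component of $G-A-\Sigma$. A path of $\mathcal Q$ that avoids $\Sigma$ has no neighbour in $K$. Hence $V(G)\setminus K$ is a small superset of $A$ with at most $|\partial A|+|\Sigma|-|X|$ boundary vertices. In the first case this number is below $|\partial A|$. In the second it is at most $|\partial A|$, and the set contains $v$. Both contradict closedness. □

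We now define the structures that will carry information.

**Definition 3.2.** A *marker* in a graph $M$ consists of a *base* $y$ and a set $P=\{p_1,\dots,p_{10}\}$ with $N(P)=\{y\}$. We require that $y$ is adjacent to $p_1$ and $p_2$, and that every set $\{y,p_1,\dots,p_i\}$ is connected.

A *module* is a graph $M$ with pairwise disjoint markers and a set $X$ of *exits* that avoids the sets $P$. Each base is either a *token* or a *leader*. The set $Y$ of tokens has size $|X|$ and is linked into $X$. We use two kinds of module.

**Chains.** A chain has tokens $y_1,\dots,y_b$ and no leaders. Its vertex set is the disjoint union of the sets $P$, the paths of a linkage from $Y$ to $X$, and $b-1$ induced paths called *links*. All neighbours of a link are tokens. One end of the $i$-th link is adjacent to $y_i$ and the other to $y_{i+1}$. No other token is adjacent to either end. The two ends may coincide.

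**Modules of height $h\in\{0,1,2\}$.** There are $b^h$ linearly ordered tokens. For $1\le i\le h$, cut this order into consecutive intervals of length $b^i$. Each interval has its own leader $\ell$, of *level* $i$. We denote the interval by $Y_\ell$, and the initial segment ending with it by $Y_{\le\ell}$. We require:

- (M1) $Y-y+\ell$ is linked into $X$ for all $y\in Y_\ell$.
- (M2) Some set of at most $|Y_{\le\ell}|$ vertices separates $Y_{\le\ell}+\ell$ from $X$.
- (M3) If $h\geq1$, then any two bases are linked into $X$.

The vertices in the sets $P$ and the ends of links are *critical*. A module of either kind has at most $a$ exits and at most $a$ critical vertices.

A graph $M$ with exit set $X$ is *placed* in $G$ by a closed set $A$ if $M$ is an induced subgraph of $G[A]$ and $V(M)\cap\partial A=X$. The *cost* of the placement is $|\partial A|$.

**Lemma 3.3.** *Let $Y\subseteq V(G)$, and let $\mathcal K$ be a family of more than $\gamma|Y|$ pairwise anticomplete connected sets disjoint from $Y$. Suppose that*

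1. *the members can be assigned distinct pairs of their neighbours in $Y$, or*
2. *every member has at least $t$ neighbours in $Y$.*

*Then $G$ contains an induced chain whose tokens lie in $Y$ and are its exits, and whose other vertices lie in at most $11b$ members of $\mathcal K$.*

*Proof.* In Case 2, assign pairs greedily. If this fails, then all $\binom t2>\gamma t$ pairs of some $t$-element subset of $Y$ have been assigned. Either way we reach Case 1.

Let $e:=|\mathcal K|$. In each member, with pair $\{y,y'\}$, take a shortest path from a neighbour of $y$ to a neighbour of $y'$. There are at most $d(2e+|Y|)\le3de$ edges between $Y$ and the ends of these paths. So at least $e/2$ paths account for at most $6d$ such edges each.

Select each vertex of $Y$ independently with probability $1/(12d)$. A path *survives* if the selected neighbours of its ends are exactly its pair. The expected number of survivors is at least $e/(576d^2)>(b+10)|Y|$. For some selection, the graph of surviving pairs therefore has a subgraph of minimum degree above $b+10$.

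In this subgraph choose a path $y_1\dots y_b$, and for each $y_i$ ten edges to vertices off the path. The edges of the path provide the links. From each of the other chosen edges keep only the end adjacent to $y_i$. These ends provide the markers. □

**Theorem 3.4** (*Chekuri and Chuzhoy* [5]). *A graph of tree-width $k$ has $h$ disjoint subgraphs of tree-width at least $g$ whenever $hg^2\le k/\mathrm{polylog}\,k$, for a fixed poly-logarithmic function.*

The next theorem is the main structural step. Like [5], its proof works with an extremal clustering. Claim 3 follows the divisions of Frederickson [11].

**Theorem 3.5.** *For every polynomial $s$ there is a polynomial $c$ with the following property. If $Z\subseteq V(G)$ and $\kappa\ge c(|Z|+1)$, then one of the following holds.*

- *(a) A chain with no critical vertex in $Z$ can be placed at cost at most $c$.*
- *(b) There is a set $U$, the* zone, *that is disjoint from $Z$ and has cost at most $c$. Moreover, $G[U]$ has a bramble $\tau$ of order above $4s$, and every small set with at most $s$ boundary vertices is disjoint from a member of $\tau$.*

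*Proof.* Put $g:=8s^2$ and $k^*:=2s(2^L+1)$. Let $\lambda$ be a polynomial integer bounding the poly-logarithmic factor of Theorem 3.4 for tree-width up to $k^*$. Choose $\delta$ such that $1/\delta$ is an integer of size $O(L)$ and $2\delta(\log_{4/3}(k^*/\delta)+5)\le1/10$. Define, in this order,
$$q:=g/\delta,\quad p:=2g^2\lambda/\delta,\quad c_1:=q+t,\quad D:=11bc_1+2\gamma+1,\quad \varepsilon:=1/(10\gamma q),$$
$$\Delta':=\big(2d+1+(c_1^2+2)D\big)/\varepsilon,\qquad \Delta:=11b\big(c_1+q\Delta'(c_1+1)\big).$$
Let $c$ be a polynomial that is large in terms of these numbers. Suppose that (a) and (b) both fail.

A vertex is *large* if its cost exceeds $\Delta'$, and *heavy* if its cost exceeds $\Delta$. Let $A^+$ be the closure of $Z$ together with the neighbourhoods of the non-heavy vertices of $Z$. Its boundary $Z^+$ is free, and $|Z^+|\le\Delta|Z|\le\varepsilon\kappa$. Let $V^+$ be the complement of the interior of $A^+$. Every vertex of $Z\cap V^+$ is heavy.

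For $Z^+\subseteq H\subseteq V^+$, the *$H$-pieces* are the components of $G[V^+]-H$. Call $H$ *$r$-good* if all its pieces have cost at most $r$. Such a set meets every member of $\mathcal B$. Hence $|H|\ge\kappa$, and
$$\text{every set } B \text{ with } |\partial B\cup(B\cap H)|<\kappa \text{ is small.}\tag{1}$$

Let $H_0$ be an $s$-good set of minimum size. If $A$ is small and $|\partial A|\le s$, then $(H_0\setminus A)\cup(\partial A\cap V^+)\cup Z^+$ is also $s$-good. Since $|Z^+\cap A|\le s$, minimality gives
$$|H_0\cap A|\le 2s.\tag{2}$$
In particular, every $H_0$-piece has at most $2s$ neighbours.

Let $T$ be the graph on the non-heavy vertices of $H_0$ in which two vertices are adjacent if they are adjacent in $G$ or are neighbours of a common $H_0$-piece. Then $T$ has tree-width below $k^*$. To see this, take a tree-decomposition of $G$ and replace each vertex of a piece by the neighbours of that piece.

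Let $H$ be a $c_1$-good subset of $H_0$ of minimum size. It contains all large vertices of $V^+$. We shall construct a smaller one, using two observations.

First, let $v\in H$ have cost at most $r$. Then $\operatorname{cl}(N[v])$ contains $N[K]$ for every $H$-piece $K$ adjacent to $v$, except for at most $r$ pieces that meet its boundary. So if a connected set $S\subseteq V^+$ has at most $x$ vertices in $H$, each of cost at most $r$, then
$$\operatorname{cost}(S)\le c_1+xr(c_1+1),\tag{3}$$
provided the right-hand side is at most $\kappa/3$.

Second, let $11br\le c$. Then:

(∗) Lemma 3.3 does not apply to any family of sets of cost at most $r$ outside $A^+$, together with a set $Y$ of vertices of cost above $11br$.

Otherwise, take the closure of the closed neighbourhoods of the at most $11b$ sets used by the chain. It contains the tokens, and by their cost they lie on its boundary. All other vertices of the chain lie in its interior. This would give (a).

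*Claim 1. An induced subgraph of $T$ with at most $p$ vertices in $H$ has tree-width below $g$.*

Otherwise one of its components $U_0$ has a bramble of order above $g$. Add to $U_0$, and to each member of this bramble, the adjacent $H_0$-pieces. We obtain a connected set $U$ disjoint from $Z$ and a bramble $\tau$ in $G[U]$. Its order exceeds $g/(2s)=4s$, because a vertex of a piece can be replaced in a hitting set by the neighbours of the piece. By (3), $U$ has cost at most $c$.

If $A$ is small and $|\partial A|\le s$, then by (2) some member of $\tau$ avoids $\partial A\cup(H_0\cap A)$. It contains a vertex of $H_0$, so it is disjoint from $A$. This gives (b), and proves the claim.

*Claim 2. At most $2\varepsilon|H|$ vertices of $H$ are large or lie in $Z^+$.*

Take a maximal assignment of distinct pairs to distinct $H$-pieces, where each pair consists of neighbours of its piece and contains a large vertex. Let $e$ be the number of pairs, and call the two vertices of a pair *partners*.

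Suppose $e\ge D|H|$. Then the graph of pairs has a subgraph of minimum degree at least $D$. Every vertex $v$ of this subgraph has cost at least $D$. This is clear if $v$ is large. Otherwise $v$ has $D$ large partners. If a small set $A\supseteq N[v]$ had $|\partial A|<D$, then none of them would be interior to $A$. Each of the $D$ disjoint connected sets formed by a partner and its assigned piece would then meet $\partial A$, which is impossible. As $D>2\gamma$ and $D>11bc_1$, the subgraph contradicts (∗). So $e<D|H|$.

Let $v\in H\setminus Z^+$ be large. Suppose it has $n_1$ neighbours in $H$, $n_2$ partners and $n_3$ adjacent assigned pieces. By maximality, every neighbour of an unassigned piece adjacent to $v$ is $v$ or a partner of $v$. Apply (1) to the set formed by $v$, these unassigned pieces, and the $H$-neighbours and partners of $v$. With subadditivity we obtain
$$\Delta'<1+n_1+n_2+c_1n_3 .$$
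A piece $K$ has at most $c_1$ large neighbours, as they lie on the boundary of $\operatorname{cl}(N[K])$. So the right-hand sides sum to at most $(2d+1)|H|+(c_1^2+2)e\le\varepsilon\Delta'|H|$. Since $|Z^+|\le\varepsilon|H|$, the claim follows.

*Claim 3. There is a set $\Sigma\subseteq V(T)$ with $|\Sigma|\le|H|/8$ such that, for every component $C$ of $T-\Sigma$, the set $N_T[C]$ has fewer than $q$ vertices in $H\cup\Sigma$.*

Mark the vertices of $H$ in $T$, and split $T$ recursively into induced subgraphs. A part with $x\ge q$ marks has a tree-decomposition with bags of size at most $\min(\delta x,k^*)$. For $x\le p$ this follows from Claim 1. For $x>p$, tree-width at least $\lceil x/p\rceil g^2\lambda$ would give $\lceil x/p\rceil$ disjoint subgraphs of tree-width at least $g$. One of them would have at most $p$ marks, contrary to Claim 1.

So the part has a separation of order at most $\min(\delta x,k^*)$ with at most $2x/3$ marks strictly on either side. Mark the separator and include it in both new parts. Each new part has at most $3x/4$ marks, and together they have at most $x(1+2\min(\delta,k^*/x))$ marks. Stop at parts with fewer than $q$ marks.

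Along any branch of the recursion, the terms $2\min(\delta,k^*/x)$ sum to at most $1/10$. So the total number of marks grows by a factor of at most $e^{1/10}<9/8$. Let $\Sigma$ be the union of the separators. Each of its vertices is marked in at least two final parts, so $|\Sigma|\le|H|/8$. Each set $N_T[C]$ lies in a single final part, which proves the claim.

Let $H^*$ consist of $Z^+$, $\Sigma$ and the heavy vertices of $H$. If an $H^*$-piece $K$ meets $H$, then $K\cap H_0$ is connected in $T-\Sigma$. By Claim 3, $K$ has fewer than $q$ vertices in $H$ and fewer than $q$ non-heavy neighbours. Call such a piece *bad* if it has at least $t$ heavy neighbours. Every $H^*$-piece that is not bad has cost at most $c_1$: either it lies in an $H$-piece, or it has fewer than $q+t$ neighbours and (1) applies.

By Claim 2, at most $2\varepsilon|H|$ bad pieces contain a large vertex. The remaining bad pieces have cost at most $\Delta/(11b)$, by (3). By (∗), applied with the heavy vertices of $H$ as $Y$, there are at most $2\gamma\varepsilon|H|$ of them.

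Add to $H^*$ all vertices of $H$ in bad pieces. The result is a $c_1$-good subset of $H_0$ of size at most
$$\big(2\varepsilon+\tfrac18+2\varepsilon q(1+\gamma)\big)|H|<|H|,$$
a contradiction. □

## 4 Stacks of Modules

We need many modules whose exits can be used at the same time. A later module may be adjacent to the paths that leave an earlier one. The following definition limits this interference.

**Definition 4.1.** A *stack* $S$ is a graph whose vertex set is covered by disjoint induced modules $M_1,\dots,M_n$ and disjoint paths called *rails*. One rail starts at each exit of each module, and it has no further vertex in any module. The last vertices of the rails form the exit set $X_S$. For each $j$ there is a set $R_j$, consisting of one vertex from each rail of $M_1,\dots,M_{j-1}$, such that:

- (S1) $R_j$ separates $M_1\cup\dots\cup M_{j-1}$ from $M_j\cup\dots\cup M_n\cup X_S$.
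- (S2) Every neighbour outside $M_j$ of a non-exit vertex of $M_j$ lies in $R_j$.
- (S3) Critical vertices of $M_j$ have no neighbours outside $M_j$.

Conditions (S1) and (S2) imply:

- (S4) If $\Sigma$ separates a set $W$ from the exits within $M_j$, then $R_j\cup\Sigma$ separates $M_1\cup\dots\cup M_{j-1}\cup W$ from $M_{j+1}\cup\dots\cup M_n\cup X_S$ in $S$.

A stack remains a stack if we delete a module together with its rails. We may also *strip* a module to some of its tokens. This keeps only their markers, their paths in a linkage from all tokens to the exits, and the corresponding rails.

Say that height $h$ is *available* if there is a polynomial $c$ with the following property. For all $G$, $\mathcal B$ and $Z$ with $\kappa\ge c(|Z|+1)$, a chain or a module of height $h$ can be placed at cost at most $c$, with no critical vertex in $Z$.

**Lemma 4.2.** *If height $h$ is available, then there is a polynomial $c'$ with the following property. Whenever $\kappa\ge3c'n$, a stack of $n$ modules can be placed at cost at most $c'n$, and either all these modules are chains or all have height $h$.*

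*Proof.* Let $c$ witness availability. We grow a closed set $A$, starting with $\operatorname{cl}(\emptyset)$. Each exit of a module found so far owns a non-empty set of *tips* in $\partial A$, and these sets are disjoint.

When $A$ grows to $A'$, we continue tips along disjoint paths that meet $A$ only in their first vertex and $\partial A'$ only in their last. The sets of starting vertices of disjoint paths to a fixed target in a digraph form a matroid [22]. Restrictions on the paths are imposed by deleting arcs. There are two kinds of step.

*Splitting.* A tip $x$ is *stuck* if $\rho(A\cup N[x])>|\partial A|+c$. Suppose some exit has at most $c$ tips, none of them stuck. Pick one of them, $x$, and let $A':=\operatorname{cl}(A\cup N[x])$. As $A$ is closed, $|\partial A|<|\partial A'|\le|\partial A|+c$.

Consider paths that start in $(\partial A-x)\cup(N(x)\setminus A)$ and have no later vertex in $A$. By Lemma 3.1(1), their matroid has rank $|\partial A'|$, and $\partial A-x$ is independent in it. We can therefore extend $\partial A-x$ by two neighbours of $x$. All tips are continued, and $x$ is continued in two ways.

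*Placing.* Suppose no split is possible. Let $Z$ be the set of vertices outside $A$ with more than $2d$ neighbours in $\partial A$. By degeneracy, $|Z|\le|\partial A|$. In $G-A$, place a module by a closed set $F$ with $|\partial F|\le c$, with no critical vertex in $Z$. Let $A':=\operatorname{cl}(A\cup F)$. Then $|\partial A|\le|\partial A'|\le|\partial A|+c$, so every stuck tip lies in $\partial A'$.

Consider paths that meet $A\cup F$ only in their first vertex. Their matroid has rank $|\partial A'|$. By Lemma 3.1(1) in $G-A$, the set $\partial F\cup(A\cap\partial A')$ is independent. Extend it to a basis. This basis contains all stuck tips and omits at most $c$ vertices of $\partial A$. Drop the omitted tips and continue the others. Every old exit keeps a tip, and every new exit receives one.

We perform $N:=2(2da+1)n$ placements. At most $cN$ tips are dropped, and no exit ever has more than $c+1$ tips. Hence there are at most $cN+a(c+1)N$ splits. Each step increases $|\partial A|$ by at most $c$, so $|\partial A|/n$ stays polynomial. A suitable polynomial $c'$ therefore makes every step possible.

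Finally, choose one tip for each exit and trace it back to obtain a rail. Let $R_j$ consist of the tips on these rails just before $M_j$ was placed. At that moment, the retained vertices in $A$ are the earlier modules and initial segments of their rails. The retained vertices in $\partial A$ are exactly $R_j$. This gives (S1) and (S2), and the final set $A$ places the resulting graph.

The critical vertices of a module are adjacent to rails of at most $2da$ earlier modules. Greedy colouring of these conflicts gives $2n$ modules that satisfy (S3). Keep $n$ of the same kind. □

**Lemma 4.3.** *Heights $0$, $1$ and $2$ are available.*

*Proof.* We use induction on $h$. For $h=0$ let $r_0:=1$. For $h\ge1$ take $c'$ from Lemma 4.2 for height $h-1$, and put
$$a':=a(b+1),\quad r:=(t+1)a',\quad N:=\gamma r+1,\quad f:=c'(b+1)N,\quad r_0:=f+r.$$
Apply Theorem 3.5 with $s:=10r_0$. In Case (a) we are done. Otherwise let $U$ and $\tau$ be as in (b), and put $A:=\operatorname{cl}(N[U])$ and $X:=\partial A$. Note that $U\cap X=\emptyset$. We construct a module that is placed by $A$ and whose critical vertices lie in $U$. From now on, ranks and closures in subgraphs of $G[A]$ refer to $\tau$.

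*Doors and corridors.* The set $X$ has rank at least $r_0$ in $G[A]$. Suppose instead that a $\tau$-small set $B\supseteq X$ has $|\partial B|<r_0$. Then $(A\setminus B)\cup\partial B$ is small in $G$, with boundary in $\partial B$. It contains the closed neighbourhood of a member of $\tau$, so it meets all members. This contradicts (b).

Let $G_1$ be a minimal induced subgraph of $G[A]$ that contains $U$ and in which $X_1:=X\cap V(G_1)$ has rank at least $r_0$. For each $v\in V(G_1)\setminus U$, minimality gives a small set in $G_1-v$ that contains $X_1-v$ and has fewer than $r_0$ boundary vertices. Adding $v$ to it gives a small set in $G_1$ with at most $r_0$ boundary vertices. Hence $X_1$ has rank exactly $r_0$, and its closure $B$ contains every such $v$. Consequently $G_2:=G_1-B$ is an induced subgraph of $G[U]$.

Call the $r_0$ vertices of $\partial B$ *doors*. Lemma 3.1(1) gives disjoint paths in $B$ from $X$ to all doors, which we call *corridors*. A corridor meets $X$ only in its first vertex, and only its door has neighbours in $G_2$.

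*Height $0$.* As $B$ is closed, $G_2$ is connected and the door has at least two neighbours in it. Also, $G_2$ has more than ten vertices, by the order of its bramble. We can thus choose a marker in $G_2$ with the door as its base. Together with the corridor, it forms the required module.

*Height $h\ge1$.* Put $G^0:=G_2$. For $i=1,\dots,N$, use Lemma 4.2 to place a stack $S^i$ of $b+1$ modules in $G^{i-1}$ by a set $F_i$, and put $G^i:=G^{i-1}-F_i$. If $S^i$ consists of chains, keep only the first. Otherwise strip its last module to one token.

The *body* of a stack $S$ is $S-X_S$. The $N$ bodies are pairwise anticomplete. A component of a body that has no critical vertex lies in one module, contains no base or exit of it, and is attached within the module only at exits. It is not needed for any linkage into the exits, so we discard it. Each body now has at most $a'$ components.

The set $B':=B\cup F_1\cup\dots\cup F_N$ has rank at least $r_0$ in $G_1$, and at most $f$ of its boundary vertices are not doors. Apply Lemma 3.1(1) to $B'\subseteq\operatorname{cl}(B')$, and let $D$ be a set of $r$ doors at which the resulting paths start. By Lemma 3.1(2), every $D'\subseteq D$ is free in $G[V(G^N)\cup D']$.

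Suppose every body has a component with at least $t$ neighbours in $D$. Then Lemma 3.3 gives a chain whose tokens are doors. Adding their corridors finishes the proof.

Otherwise, the body of some $S=S^i$ has no neighbours among at least $a'$ doors of $D$. Choose $D'$ among these doors, with $|D'|=|X_S|$ if $S$ holds a chain and $|D'|=|X_S|-1=b^h$ if it does not. Both $X_S$ and $D'$ are free in
$$G_3:=G[V(G^i)\cup X_S\cup D'].$$
So any at most $|D'|$ vertices of $X_S$ are linked into $D'$ in $G_3$.

If $S$ holds a chain, extend its rails by such a linkage and by the corridors of $D'$. The result is again a chain.

If not, let $M$ be the graph induced by $S$, $G_3$ and the corridors of $D'$. Its exits are the first vertices of these corridors. Order the tokens of the first $b$ modules consecutively, and turn the last token of $S$ into a leader of level $h$.

Any set of at most $|D'|$ vertices that is linked into $X_S$ in $S$ is linked into the exits in $M$. This gives (M1) and (M3). For the new leader, the exits themselves witness (M2). The body has no neighbours in $M$ outside $S$, so $X_S$ separates $S$ from the exits. Hence (M2) for the old leaders follows from (S4). Thus $M$ is a module of height $h$ placed by $A$. □

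## 5 Defining Words in Graphs of Large Tree-Width

**Theorem 5.1.** *There is an absolute constant $\beta_0$ such that, for every language $\Pi\subseteq\{0,1\}^*$ in the linear-time hierarchy, there is an MSO₂-sentence $\varphi$ with the following property. Let $G$ be $d$-degenerate with tree-width $k\ge k_0(d)$, and let $1\le m\le k/\log^{\beta_0}k$. Then there are a set $V_0\subseteq V(G)$ and distinct vertices $v_1,\dots,v_m\notin V_0$ such that, for all $w\in\{0,1\}^m$,*
$$G\big[V_0\cup\{v_i:w_i=1\}\big]\models\varphi\iff w\in\Pi .$$

The bound on $m$ is optimal up to the poly-logarithmic factor, since cubic expanders have only $O(k)$ vertices.

*Proof.* Put $L:=\lceil\log k\rceil$ and $n:=\lceil m/L\rceil$, and take a bramble of order $k+1$. If $\beta_0$ is large enough, Lemmas 4.2 and 4.3 give a closed set $A$ that places a stack $S$ of $2n+1$ modules. These are all chains or all of height $2$.

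Strip the last $n+1$ modules to their tokens, and call these tokens *sinks*. Let $Y$ be the set of tokens of the first $n$ modules, ordered module by module. There are more than $|Y|$ sinks. Let $G^\circ$ be the graph induced by $(V(G)\setminus A)\cup V(S)$, with the sets $P$ of all markers removed.

**Linkages in $G^\circ$.** By Lemma 3.1(2), every set of bases that is linked into $X_S$ in $S$ is free in $G^\circ$. This gives:

- (P1) For $Y_1,Y_2\subseteq Y$, the set $Y_1$ is linked into $Y_2$ if, and only if, $|Y_1|\le|Y_2|$. Any two bases are linked into any other two.

For a leader $\ell$, let $C(\ell)$ be the set of all $y\in Y$ such that $Y-y+\ell$ is linked into the sinks. Now let $Y_{\le\ell}$ denote the initial segment of $Y$ ending with $Y_\ell$. From (M1), and from (M2) with (S4), we obtain:

- (P2) $Y_\ell\subseteq C(\ell)\subseteq Y_{\le\ell}$.

If the modules are chains, call a vertex *used* if it lies on some linkage from $Y$ into the sinks.

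- (P3) The links are exactly those components of the subgraph induced by the unused vertices that have a neighbour in $Y$.

To prove (P3), consider a linkage from $Y$ into the sinks and a link of $M_j$. By (S1), the $|R_j|$ paths from earlier tokens occupy $R_j$, with one vertex each. So no path contains two vertices from the union of $R_j$ and the tokens of $M_j$. This union contains all neighbours of the link, so the link is unused.

Every other vertex of $S$ in $G^\circ$ is used. Indeed, follow the paths from $Y$, and from any $|Y|$ sinks, to $X_S$. By Lemma 3.1(2), the two sets of last vertices can be linked through $G-A$. Finally, let $v\notin A$ be adjacent to some $y\in Y$. Then $Y+v$ is free and hence linked into the sinks. Discarding the path of $y$ and prefixing the path of $v$ by $y$ shows that $v$ is used. This proves (P3).

**Cleaning.** Let $K\subseteq V(G^\circ)$ satisfy $|K|\le10$ and $N(K)=\{y\}$. By (P1), $K+y$ contains at most one base. If $K$ contains no base, delete $K$. If $K$ contains a base $z$, keep from $K$ only a shortest path from $z$ to $y$.

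A linkage between sets of bases can use $K$ only on a path with end $z$, and that path can be rerouted. So (P1), the sets $C(\ell)$ and (P2) are preserved.

For chains, used vertices that remain are still used, the kept path is used, and unused vertices outside $K$ stay unused. Moreover, no link meets $K$. Otherwise one of its two tokens would lie in $K$ and $y$ would lie on the link, although $y$ would then be used. So (P3) is preserved too.

Repeat the operation until it deletes nothing. Then, for every such $K$, the vertex $y$ is not a base and has exactly one neighbour in $K$.

**Labels.** For each marker choose $i\in\{2,\dots,10\}$ and add $p_1,\dots,p_i$ back to $G^\circ$. The result is an induced subgraph of $G$. In it, call $(y,P)$ a *tuft* if $|P|\le10$, $N(P)=\{y\}$, the set $P+y$ is connected, and $y$ has at least two neighbours in $P$.

Each truncated marker is a tuft. Conversely, let $(y,P)$ be a tuft. If $y\in V(G^\circ)$, the cleaning forces $P\cap V(G^\circ)=\emptyset$, so $P$ lies in a marker with base $y$. If $y$ is one of the added vertices, then $P$ lies among the added vertices of the same marker. Otherwise $P$ would contain the component of the base in $G^\circ$, which has more than ten vertices by (P1).

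Hence the tufts with maximal $P$ are exactly the truncated markers. So $G^\circ$, the bases and the numbers $i$ are definable. We use the nine values of $i$ as the labels *sink*, *leader 1*, *leader 2*, *counter*, *blank*, *address 0*, *address 1*, *data 0* and *data 1*, in this order. Sinks and leaders receive the corresponding labels.

Each of the first $n$ modules has $b=2L$ tokens that we call *slots*. In a chain these are all its tokens. In a module of height $2$, the $i$-th interval of level $1$ contains the $i$-th slot and $i-1$ counters, and its other tokens are blank.

In the $j$-th module, the first $L$ slots carry the binary digits of $j-1$ as address labels. The remaining slots carry the next $L$ letters of $w$ as data labels, and are blank once $w$ is exhausted. Changing one letter from $0$ to $1$ adds one vertex, so these graphs have the form stated in the theorem.

**Reading the word.** By (P1), MSO₂ can compare the sizes of subsets of $Y$. The two kinds of stack are distinguished by the presence of leaders.

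For chains, the links are definable by (P3). By (S3), two distinct tokens are consecutive in a chain exactly if each is adjacent to an end of the same link. A chain starts at the end that has an address label. So the modules and the order of their slots are definable.

For height $2$, fix a level $i$. For a set $\Lambda$ of leaders of this level put $C(\Lambda):=\bigcup_{\ell\in\Lambda}C(\ell)$. Call $\Lambda$ *tight* if $C(\Lambda)=\bigcup_{\ell\in\Lambda}Y_\ell$. We claim that $\Lambda$ is tight if, and only if,
$$\text{for every }\Lambda'\subsetneq\Lambda\text{ there is an }\ell\in\Lambda\setminus\Lambda'\text{ with }|C(\ell)\setminus C(\Lambda')|\le b^i .$$
If $\Lambda$ is tight, take the first leader in $\Lambda\setminus\Lambda'$ and apply (P2). Conversely, the condition yields $|C(\Lambda)|\le b^i|\Lambda|$, which implies tightness by (P2).

By (P2), $b^i$ is the least size of a set $C(\ell)$ at level $i$. So tightness is definable. Now $Y_\ell=C(\Lambda+\ell)\setminus C(\Lambda)$ whenever $\ell\notin\Lambda$ and both $\Lambda$ and $\Lambda+\ell$ are tight. The predecessors of $\ell$ form such a set $\Lambda$. Thus the intervals of both levels are definable. The slots of a module are ordered by the number of counters in their intervals.

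In both cases, two address slots of different modules have the same position if they have equally many predecessors. We can therefore compare addresses, and so order the data slots. Together with (P1), this defines the word $w$ with order and addition. None of the formulas depends on $G$, $d$ or $m$. Let $\varphi$ be the translation of the sentence that Theorem 2.1 provides for $\Pi$. □

## 6 Putting It All Together

It remains to pass from weakly sparse classes to bounded degeneracy. We use two separator results. First, a hereditary class with balanced separators of size $O(n^{1-\varepsilon})$, for some $\varepsilon>0$, has bounded degeneracy (see [10]). Second, Korhonen and Lokshtanov [14] proved that a graph with $e$ edges and no induced minor $H$ has a balanced separator of size at most $|H|^{O(1)}\sqrt e$.

**Lemma 6.1.** *Let $\mathcal C$ be hereditary, weakly sparse and of unbounded degeneracy. Then, for some $\eta>0$, the class $\mathcal C$ contains arbitrarily large $6$-degenerate graphs $G$ of tree-width at least $|G|^\eta$.*

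*Proof.* Suppose $\mathcal C$ excludes $K_{r,r}$ as a subgraph. By the Kővári–Sós–Turán theorem, its $n$-vertex members have $O(n^{2-1/r})$ edges. By the first separator result, arbitrarily large members have no balanced separator of size $n^{1-1/(4r)}$. By the second, these contain as an induced minor the $1$-subdivision of a wall $W$ of tree-width $n^{\Omega(1)}$.

We shrink the branch sets. For an edge $uv$ of $W$, take a shortest path in the branch set of its subdividing vertex, from a neighbour of the set of $u$ to a neighbour of the set of $v$. Keep its last vertex as a *connector*, and move its other vertices to the set of $u$.

Each vertex of $W$ now has a branch set adjacent to at most three connectors. Within this set keep a shortest path $Q$ between neighbours of two connectors. If there is a third connector, also keep a shortest path from a neighbour of it to $Q$. At most one kept vertex of this set lies outside $Q$ and has neighbours on $Q$; call it *special*.

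The graph induced by all kept vertices has $W$ as a minor. Its vertices other than connectors and special vertices have degree at most $6$. After their removal, special vertices have degree at most $3$, and the connectors are pairwise non-adjacent. So the graph is $6$-degenerate. □

*Proof of the main theorem.* Let $\mathcal C$ be hereditary and weakly sparse, with $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ in XP, and let $\beta\ge\beta_0$. By Lemma 6.1, whichever of the three tree-width conditions $\mathcal C$ satisfies is already satisfied by its $d$-degenerate members, for some $d$.

Let $\Pi$ be in the linear-time hierarchy. Take $\varphi$ from Theorem 5.1 and translate it into MSO₁ by Theorem 2.2. Let $G\in\mathcal C$ be $d$-degenerate, with $n$ vertices and large tree-width $k$. All graphs in Theorem 5.1 belong to $\mathcal C$. We hard-wire $G$, $V_0$ and the vertices $v_i$ into the polynomial-time algorithm for $\varphi$. This gives

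(†) circuits of size $n^{O(1)}$ for $\Pi$ on all input lengths up to $k/\log^\beta k$.

For Part 1, a problem in the polynomial-time hierarchy lies in the linear-time hierarchy after padding inputs of length $m$ to length $m^j$, for some $j$. For every $\alpha$ there are graphs as above with $\log n\le k^{1/\alpha}$ and $k$ arbitrarily large. With $m:=\lfloor k^{1/(2j)}\rfloor$ and $\alpha>2j/\varepsilon$, the circuits in (†) have size at most $2^{m^\varepsilon}$.

For Part 2, SAT is in non-deterministic time $m\log^{O(1)}m$ [24]. After padding, (†) applies to inputs of length $m=k/\log^{O(1)}k$. For graphs with $\log n\le k^{1/\alpha}$ and $k$ large, the circuits have size at most $2^{m^{1-\varepsilon}}$, for any fixed $\varepsilon<1-1/\alpha$.

For Part 3, take graphs for which $k/(\log n\,(\log\log n)^\beta)$ tends to infinity, and put $m:=\lfloor k/\log^\beta k\rfloor$. Either $k\ge\log^2n$ or $\log k\le2\log\log n$. In both cases $\log n=o(m)$, so the circuits have size $2^{o(m)}$.

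The statement for MSO₂ on arbitrary hereditary classes now follows from Lemma 2.4.

Finally, let $\mathcal C$ be closed under colourings. Every graph of tree-width $k$ has a subcubic subgraph of tree-width at least $k/\mathrm{polylog}\,k$ [6]. Apply Theorem 5.1 to this subgraph. Colour the vertices and edges of the graph that encodes $w$, and relativise $\varphi$ to these colours. This gives (†) for a sufficiently large absolute constant $\beta$, and the three parts follow as before. □
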